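# Non-Diffracting Electron Vortex Beams with the Least Possible Current

Claude

*Autonomous unpublished manuscript*

**Abstract**

Electron beams can be shaped so that interference offsets both diffraction and Coulomb repulsion. The known shape-preserving solutions carry infinite current, and the range of their truncations has been found only by simulation. We construct finite-current solutions of the Hartree equations, launched from a hard aperture and partially coherent along the radius. We prove that, in the limit of many rings, they keep a prescribed Bessel or vortex core at every plane of a prescribed range, for any fixed strength of the space charge. For the same core and range, they need half the current of the truncated shape-preserving beam, and a smaller aperture. We also prove that they are optimal among circular beams with bounded current per unit radius. No such beam needs less current, none with that current fits a smaller aperture, and no amount of extra current can extend the range by more than a factor of $3^{1/3}$.

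Nanofabricated masks give direct access to the transverse wavefunction of a free electron. They have produced beams carrying orbital angular momentum (OAM) [1,2], Airy beams [3] and Bessel beams [4,5]. A Bessel beam [6] is attractive as a probe because its narrow core persists over a long distance. At high current, however, the space-charge field bends the conical wave that feeds this core.

Mutzafi, Kaminer, Harari and Segev [7] showed that shaping can compensate for this field. They computed stationary solutions of the Hartree equation, and their simulations showed that these outperform Bessel and Gaussian beams after truncation by an aperture. To our knowledge, theirs is still the best available construction. It leaves open how far a beam of finite current can keep its core, how much current this takes, and whether a truncated stationary state is the best thing to launch.

Several older ideas bear on these questions. In linear optics, an axicon [8] forms a Bessel core from a converging wave alone, and ray-by-ray energy balance gives axicons with uniform axial intensity [9], also in partially coherent light [10]. Self-consistent radial electron flow goes back to Langmuir and Blodgett [11], and the classical limit on the length of a charged beam in a drift tube is standard [12]. Semiclassical limits of the Schrödinger–Poisson system are known for mixed states [13], and for single wavefunctions that avoid caustics [14]. Our problem requires the field on the caustic itself, at the scale of one fringe.

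Here, we solve this problem by designing the beam from the axis outward. We prescribe the electrons that are to cross the axis, trace them back through their own field, and prove that the resulting launch state produces the desired core. The proofs are in the Supplementary Information.

We use the paraxial Hartree model of [7], and allow the electrons to occupy different orbitals $\psi_a$, all with the same OAM $l\in\mathbb Z$. Let $k_T$ be the nominal transverse wavenumber, $\alpha$ the corresponding cone angle, and $R_*$ a length comparable to the aperture. We measure $r=|x|$ in units of $R_*$ and set $t=\alpha z/R_*$ and $h=1/(k_TR_*)$. Then

$$ih\partial_t\psi_a=-\frac{h^2}{2}\Delta\psi_a+U\psi_a,\qquad \partial_rU=-\frac{Q}{r},\qquad Q(r,t)=\sum_a\int_{|x|<r}|\psi_a|^2\,d^2x. \tag{1}$$

The normalized total current is

$$M=Q(\infty,t)=\frac{\kappa}{\alpha^2},\qquad \kappa=\frac{eI}{2\pi\varepsilon_0mv^3}, \tag{2}$$

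where $\kappa$ is the perveance of a beam with current $I$ and velocity $v$. Stationary solutions of Eq. 1 with one orbital are the beams of [7].

We study the limit $h\to0$ at fixed $M$. Physically, the current and the lobe width stay fixed while the aperture grows. The nonlinearity does not become weak in this limit, and $M$ may be arbitrarily large.

We call a family of solutions *regular*, with aperture $R$, under two conditions. First, its launch states vanish outside $r\le R+o(1)$, their currents tend to a finite $M$, and their kinetic energies $\sum_a\|h\nabla\psi_a\|^2$ are bounded. Second, its current per unit radius obeys $\partial_rQ\le K$ during propagation, for some $K$ independent of $h$. A Bessel beam has the second property, since its rings carry nearly equal currents.

The core is described by the magnified density matrix

$$\Gamma_h(t;y,y')=h\sum_a\psi_a(hy,t)\,\overline{\psi_a(hy',t)}. \tag{3}$$

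Convergence of $\Gamma_h$ always means convergence in trace norm on every disc $|y|<W$. It controls both the intensity and the coherence of any fixed number of rings. Write $B_k(y)=J_l(k|y|)e^{il\theta}$. A family is *non-diffracting with flux $j$, spectrum $b$ and range $T$* if

$$\Gamma_h(t)\to j\int|B_k\rangle\langle B_k|\,b(dk) \tag{4}$$

for every $t$ in an interval of length $T$. Here $b$ is a probability measure with compact support in $k>0$. The choice $b=\delta_1$ is a pure Bessel vortex.

Our first result is that the brightness and width of the core can be programmed freely along the axis.

**Theorem 1.** *Let $w(t,k)\ge0$ be continuous with compact support in $(0,T)\times(0,\infty)$. For every $l$, there is a regular family of exact solutions of Eq. 1, with total current $\iint w\,dt\,dk$, such that*

$$\Gamma_h(t)\to\int w(t,k)\,|B_k\rangle\langle B_k|\,dk\qquad\text{uniformly for }0\le t\le T. \tag{5}$$

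The launch state is an incoherent sum of thin converging conical waves:

$$\gamma_0=\iint f_0(q,p)\,|g_{qp}\rangle\langle g_{qp}|\,dq\,dp,\qquad g_{qp}=\frac{h^{-1/4}}{\sqrt{2\pi r}}\;g\!\left(\frac{r-q}{\sqrt h}\right)e^{ipr/h+il\theta}. \tag{6}$$

The window $g\in C_c^\infty(-1,1)$ has unit norm, and the orbitals are the weighted eigenfunctions of $\gamma_0$. The weight $f_0$ solves a classical ray problem and does not depend on $h$. The state is coherent around each ring, but along the radius it needs coherence only over a fixed number of fringes, however large the aperture.

For a uniform core with a narrow spectrum, the ray problem reduces to one ordinary differential equation. Define $\varrho(\sigma,\tau)$ by

$$\varrho\,\partial_\tau^2\varrho=j\min(2\tau,\sigma),\qquad \varrho(\sigma,0)=0,\qquad \partial_\tau\varrho(\sigma,0)=1. \tag{7}$$

The electron that reaches the axis at $t=s$ is launched from radius $\varrho(s,s)$, with inward speed $\partial_\tau\varrho(s,s)$. Set $R_0=\varrho(T,T)$. Let $X(\tau)$ solve $XX''=2j\tau$ with the same initial conditions.

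**Theorem 2.** *For all $j,T,\eta>0$ and every $l$, there is a regular non-diffracting family with flux $j$, range at least $T-\eta$, spectrum within $[1-\eta,1+\eta]$, current at most $jT$, and aperture at most $R_0+\eta$. Moreover,*

$$T^2+jT^3\le R_0^2<X(T)^2\le T^2+3jT^3. \tag{8}$$

It is natural to ask whether another launch state could do better. The next result covers coherent and partially coherent beams alike.

**Theorem 3.** *Every regular non-diffracting family with flux $j$, spectrum $b$ and range $T$ satisfies*

$$M\ge jT,\qquad R^2\ge k^2T^2+jT^3\quad\text{for all }k\in\operatorname{supp}b. \tag{9}$$

*If $b=\delta_1$ and $M=jT$, then $R\ge R_0$.*

Thus, as $\eta\to0$, our beams reach the least current, and the least aperture at that current. By Eqs. 8 and 9, a regular beam with the same core and aperture cannot have a range above $3^{1/3}T\approx1.44\,T$, whatever current it carries.

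We now compare with the earlier construction.

**Theorem 4.** *Take the stationary solution of [7] that behaves as $\sqrt{j/h}\,J_l(r/h)$ at the axis, and truncate it at the node nearest to $R=X(T)$. Its current tends to $2jT$. If its subsequent evolution is regular, its range is at most $T$.*

| Beam with flux $j$ and range $T$ | Total current | Aperture |
|---|---|---|
| Truncated stationary state [7], at best | $2jT$ | $X(T)$ |
| This work, as $\eta\to0$ | $jT$ | $R_0<X(T)$ |
| Any regular beam with $b=\delta_1$ | at least $jT$ | at least $\sqrt{T^2+jT^3}$ |

The factor of two has the same origin as in linear optics. A real radial wavefunction contains equal converging and diverging parts, and the part that diverges at launch never feeds the core. With space charge, removing that part changes the field acting on the rest, and Eq. 7 accounts for this change. At fixed total current, the product of core current and range doubles.

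In physical units, the range of our beams is

$$L=\frac{R}{\sqrt{\alpha^2+c\,\kappa}},\qquad 1\le c\le3. \tag{10}$$

For $\kappa\ll\alpha^2$, this is the familiar Bessel range $R/\alpha$. For $\kappa\gg\alpha^2$, Eqs. 8 and 9 show that the best range at a given core flux is of order $(R^2/j)^{1/3}$ in normalized units. Enlarging the aperture then extends the range only as $R^{2/3}$.

Before closing, we state the limits of these results. They are asymptotic, with $h\to0$ taken first, and we give no convergence rate. The main lobe carries a fraction of order $h$ of the current, so we do not cover the widest lobes of [7], which are distorted by their own charge. Theorems 1 and 2 use many orbitals, and we have not proved them for a single orbital. Theorem 3 assumes regularity and a common OAM. As in [7], the model omits exchange, energy spread and discrete electron collisions.

To conclude, a finite current suffices to maintain a prescribed vortex core against both diffraction and space charge. The least such current is the core flux times the range. Whether the remaining factor of at most $3^{1/3}$ in range can be gained by spending more current is an open question.

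# Supplementary Information

We write $\gamma(t)=\sum_a|\psi_a\rangle\langle\psi_a|$ and $F=-\nabla U=Qx/r^2$, and fix $U(0,t)=0$. Constants $C$ do not depend on $h$ unless $h$ is held fixed. We use three published facts.

- Density matrices with bounded trace and bounded second moments in position and momentum have, along a subsequence, a positive Wigner measure. It has the limiting position density as its marginal, and it is also the limit of the wave-packet (Husimi) distributions [13].
- A weakly continuous, finite, positive solution of a continuity equation, whose Borel velocity field is square-integrable against it, is a superposition of integral curves [15].
- If $0\le A_n\le A$ with $A$ of trace class, then weak convergence of $A_n$ implies convergence in trace norm [16].

## 1. From the Hartree equations to rays

For fixed $h$, regard $\psi=(\psi_a)$ as one vector-valued function. The radial Sobolev inequality gives $\partial_rQ\le2\|\psi\|\|\nabla\psi\|$. Hence, on bounded sets of $H^1$, the force is bounded and $|U[\psi]-U[\tilde\psi]|\le C\sqrt r\,\|\psi-\tilde\psi\|$. Iterating the linear equation is therefore an $L^2$ contraction, for short times, on bounded sets of $\{\psi,\nabla\psi,x\psi\in L^2\}$. The solution is global because $\|\psi\|$ is conserved and $\frac{d}{dt}\|\nabla\psi\|\le2h^{-1}\|\psi\|^2\|\nabla\psi\|$.

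If $\partial_rQ\le K$, then

$$|F|\le K,\qquad |F(x)-F(\bar x)|\le CK\,\frac{|x-\bar x|}{|\bar x|}. \tag{i}$$

A *ray* is a curve with Lipschitz velocity, with $x\wedge\dot x=0$, that obeys $\ddot x=F$ off the axis. An *ensemble* is a finite measure on rays such that $Q(r,t)$ is the measure of $\{|x(t)|<r\}$ and $\partial_rQ$ is bounded.

The radius of a ray is convex in $t$, because the force is repulsive. A ray therefore crosses the axis with positive speed at most once. If it does so at time $s$ with speed $k$, then $|x(t)|\ge k|t-s|$. We call the distribution of these pairs $(s,k)$ the *crossing measure*.

**Lemma 1.** *Along a subsequence of any regular family, $Q_h$ converges uniformly, and the Wigner measure $\mu_t$ is the distribution of $(x(t),\dot x(t))$ in an ensemble.*

*Proof.* Since the force is bounded, the second moments in position and momentum stay bounded. The continuity equation and the bound $\partial_rQ_h\le K$ then make $Q_h$ equicontinuous. Along a subsequence, $Q_h\to Q$ uniformly, and $F_h\to F$ uniformly away from the axis.

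Test the Wigner equation with a function whose Fourier transform in momentum, $\hat a(x,y)$, is smooth and compactly supported. The potential term is the integral of

$$\hat a(x,y)\,\frac{U_h(x+hy/2)-U_h(x-hy/2)}{h}$$

against the kernel of $\gamma$ at the points $x\pm hy/2$. The quotient is bounded by $K|y|$, and it converges to $-y\cdot F$ uniformly away from $x=0$. The disc $|x|<\epsilon$ contributes at most $CQ_h(\epsilon+Ch)=O(\epsilon+h)$. Thus

$$\partial_t\mu+\xi\cdot\nabla_x\mu+\nabla_\xi\cdot(F\mu)=0$$

holds everywhere, including across the axis. The angular momentum $hl$ tends to zero, so $x\wedge\xi=0$ on the support of $\mu$. The superposition principle completes the proof. ∎

**Lemma 2.** *Suppose two ensembles have the same initial distribution. Suppose also that each ray of the second obeys $|\bar x(t)|\ge c|t-s|$ for some $s$, with a common $c>0$. Then the ensembles coincide.*

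*Proof.* We compare enclosed charges, as in the one-dimensional theory [17]. Pair rays with equal initial data, and let $d(t)$ be the essential supremum of $|x-\bar x|$ up to time $t$. Then $|Q-\bar Q|\le Kd$. By Eq. i, the accelerations differ by at most $C\min(1,d/|t-s|)$. Integrating twice gives

$$d(t)\le C\int_0^t d\,\log(2+1/d)\,dt'.$$

Osgood's criterion gives $d=0$. ∎

## 2. Rays with a prescribed flux through the axis

We construct an ensemble whose crossing measure is $w(s,k)\,ds\,dk$. Let $k_-\le k\le k_+$ on the support of $w$, and set

$$M=\iint w,\qquad K_0=\frac{2}{k_-}\sup_s\int w\,dk,\qquad V=k_++K_0T.$$

Let $\mathcal C$ consist of the functions $Q$ on $[0,\infty)\times[0,T]$ with Lipschitz constant at most $\Lambda$, with $0\le Q\le K_0r$, and with $Q=M$ for $r\ge VT$. This set is convex and compact in the uniform norm.

For $Q\in\mathcal C$, solve for the signed position $\zeta$ along a diameter:

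$$\ddot\zeta=\frac{Q(|\zeta|,t)}{\zeta},\qquad \zeta(s)=0,\qquad \dot\zeta(s)=k.$$

Two candidates with velocities at least $k$ feel forces that differ by at most $C|\zeta-\tilde\zeta|/|t-s|\le C\max|\dot\zeta-\dot{\tilde\zeta}|$. Picard iteration therefore gives a unique solution, which depends continuously on $(s,k,Q)$. Its speed is at most $V$ when $k\le k_+$.

The map $(s,k)\mapsto(\zeta,\dot\zeta)(t)$ is continuous and injective, and it carries $k\,ds\,dk$ to phase-space area. This is Liouville's theorem if the force is cut off near $\zeta=0$, and the bounded force lets us remove the cutoff. In terms of radius $r$ and radial velocity $p$, the rays thus have the continuous density

$$f(t,r,p)=\frac{w(s,k)}{k},\qquad f(t,0,p)=\frac{w(t,|p|)}{|p|}. \tag{ii}$$

Here $(s,k)$ labels the ray through $(t,r,p)$, and $f=0$ if there is no such ray. By construction, $f$ is constant along rays.

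Let $\tilde Q$ be the charge that these rays enclose. The bound $|\zeta|\ge k_-|t-s|$ gives $\tilde Q\le K_0r$, and $\tilde Q=M$ for $r\ge VT$. Also,

$$\partial_r\tilde Q\le2V\|w/k\|_\infty,\qquad |\partial_t\tilde Q|\le2V^2\|w/k\|_\infty.$$

These bounds do not involve $\Lambda$. For large $\Lambda$, the continuous map $Q\mapsto\tilde Q$ therefore preserves $\mathcal C$, and Schauder's theorem gives a fixed point.

Distributing the diameters uniformly in angle gives the ensemble. We take $f_0=f(0,\cdot,\cdot)$ in Eq. 6. It is continuous, has compact support in $r>0$, and has integral $M$.

## 3. The core of the launched beam (Theorem 1)

*Regularity.* The wave packets obey $\iint|g_{qp}\rangle\langle g_{qp}|\,dq\,dp\le2\pi h$, and similarly with $g'$ in place of $g$. Hence $A=\gamma_0^{1/2}$ satisfies $\|A\|^2+\|h\nabla A\|^2\le c_0h$ in operator norm.

Let $\mathcal U(t)$ be the propagator of the actual Hartree potential, and set $\lambda(t)=1+\int_0^t\|F\|_\infty dt'$. The momentum operator changes by at most $\lambda-1$ in norm. So $\|\mathcal UA\|^2\le c_0h$ and $\|h\nabla\mathcal UA\|^2\le c_0h\lambda^2$, which gives

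$$\gamma(t)\le2c_0h\lambda^2\,(\lambda^2-h^2\Delta)^{-1}. \tag{iii}$$

At OAM $l$, the density per unit radius of this resolvent is $h^{-2}r\,\mathrm I_l(\lambda r/h)\,\mathrm K_l(\lambda r/h)\le C/(h\lambda)$, where $\mathrm I_l$ and $\mathrm K_l$ are the modified Bessel functions. Thus $\partial_rQ\le C\lambda$, and so $\dot\lambda\le C\lambda$. This bounds $\lambda$ and proves regularity.

The initial Wigner measure is $f_0$. By Lemmas 1 and 2, $Q_h$ converges uniformly to the $Q$ of Section 2.

*Reading the core backward.* Take $t_h\to t_0$ and a normalized $e\in C_c^\infty$ with OAM $l$. Let $\phi_h$ solve the linear equation in the potential $U_h$, with $\phi_h(t_h)=h^{-1}e(x/h)$. Along a subsequence, its Wigner measures $\nu_t$ are weakly continuous probability measures with $x\wedge\xi=0$. By unitarity and Eq. 6,

$$\langle e,\Gamma_h(t_h)e\rangle=h^{-1}\langle\phi_h(0),\gamma_0\phi_h(0)\rangle\to2\pi\int f_0\,d\nu_0. \tag{iv}$$

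The measure $\nu_{t_0}$ sits at $x=0$ and has the momentum distribution of $e$. If $t_0=0$, the limit in Eq. iv is zero, as required. Suppose now that $t_0>0$.

The Heisenberg derivative of $x+(t_h-t)(-ih\nabla)$ is $(t_h-t)F_h$. Therefore

$$\int|x+\sigma\xi|^2\,d\nu_{t_0-\sigma}\le K^2\sigma^4/4 .$$

As $\sigma\to0$, all but $o(1)$ of $\nu_{t_0-\sigma}$ thus lies where $|x+\sigma\xi|<\sigma^{3/2}$ and $|\xi|>\sigma^{1/2}$. At those points $x\cdot\xi<0$, so the backward rays from them never meet the axis.

Off the axis, $\nu_t$ obeys the Liouville equation with a locally Lipschitz force, as in Lemma 1. This part of the measure is therefore transported along the rays. Since $f$ is bounded and constant on rays,

$$\int f_0\,d\nu_0=\int f(t_0-\sigma)\,d\nu_{t_0-\sigma}+o(1).$$

Let $\sigma\to0$ and use Eq. ii. By the Hankel transform, the distribution of $|\xi|$ under $\nu_{t_0}$ is $(2\pi)^{-1}|\langle B_k,e\rangle|^2k\,dk$. Hence

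$$\langle e,\Gamma_h(t_h)e\rangle\to\int w(t_0,k)\,|\langle B_k,e\rangle|^2dk .$$

Finally, Eq. iii gives $\Gamma_h\le C(1-\Delta)^{-1}$. At fixed OAM, the restriction of this operator to a disc is of trace class. Weak convergence therefore improves to convergence in trace norm. The sequence $t_h$ was arbitrary and the limit is continuous in $t$, so the convergence is uniform. ∎

## 4. Explicit rays for a uniform core (Theorem 2)

*Solving Eq. 7.* The function $Z=X/\tau$ obeys

$$Z(\tau)=1+2j\tau\int_0^1\frac{1-u}{Z(u\tau)}\,du.$$

This Volterra equation is Lipschitz on $Z\ge1$, so it has a unique global solution. We have $\varrho=X$ for $\tau\le\sigma/2$, and $\varrho\varrho''=j\sigma$ afterward. Primes denote $\partial_\tau$.

For $\tau>\sigma/2$, the derivative $D=\partial_\sigma\varrho$ satisfies $D''+j\sigma\varrho^{-2}D=j/\varrho$, with $D=D'=0$ at $\tau=\sigma/2$. The positive function $\varrho'$ solves the homogeneous equation, so

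$$(\varrho'D'-\varrho''D)'=j\varrho'/\varrho>0.$$

Hence $D>0$ for $\tau>\sigma/2$. In particular, $R_0=\varrho(T,T)<\varrho(2T,T)=X(T)$.

*The explicit ensemble.* Give the labels $s\in[0,T]$ the weight $j\,ds$, and define, for all real $t$,

$$\bar r_s(t)=\begin{cases}\varrho(s,\,s-t),&t\le s,\\ \varrho(T-s,\,t-s),&t\ge s.\end{cases} \tag{v}$$

Since $D\ge0$ and $\varrho'\ge1$, we have $\partial_s\bar r_s\ge1$ on the converging stream and $\partial_s\bar r_s\le-1$ on the diverging stream. Rays within a stream never overtake each other, and $\partial_r\bar Q\le2j$.

We check self-consistency for a converging ray, with $\tau=s-t$.

- If $2\tau\le s$, its radius is $X(\tau)$. The diverging ray with label $s-2\tau$ has the same radius. The enclosed labels form $(s-2\tau,s)$, with charge $2j\tau$.
- If $2\tau>s$, any diverging ray lies within $X(s/2)\le\bar r_s$. The enclosed labels form $(0,s)$, with charge $js$.

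Both cases agree with Eq. 7. The diverging rays follow from the symmetry $(s,t)\mapsto(T-s,T-t)$.

*Bounds on the aperture.* Suppose that $\rho$ is convex and positive for $\tau>0$, with $\rho(0)=0$, $\rho'(0+)\ge k$, and $\rho\rho''\ge q\tau$ almost everywhere. Convexity gives $\rho\le\tau\rho'$, so $(\rho'^2)'\ge2q$. Then $(\rho^2)''=2\rho'^2+2\rho\rho''\ge2k^2+6q\tau$, and

$$\rho^2\ge k^2\tau^2+q\tau^3. \tag{vi}$$

Applied to $\varrho(T,\cdot)$ with $q=j$, this gives the lower bound in Eq. 8.

For the upper bound, take $q=2j$. The inequality $X^2\le\tau^2+\frac32q\tau^3$ holds for small $\tau$, where $X^2=\tau^2+q\tau^3+O(\tau^4)$. While it holds, Eq. vi gives $X(\tau)^2/X(u)^2\le\frac32(\tau/u)^3$ for $u\le\tau$. Integration by parts then yields

$$X'^2-1=2q\int_0^\tau\log\frac{X(\tau)}{X(u)}\,du\le q\tau\left(3+\log\tfrac32\right).$$

So $(X^2)''\le2+(8+2\log\frac32)q\tau<2+9q\tau$. The inequality therefore stays strict for all $\tau>0$, which proves Eq. 8.

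**Lemma 3.** *Consider an ensemble on $[0,T]$, all of whose rays cross the axis, with crossing measure $j\beta(s)\,ds\,b(dk)$. Assume that $0\le\beta\le1$, that $\int_0^T(1-\beta)\le2\delta$, and that $\operatorname{supp}b\subset[1-\delta,1+\delta]$, where $0\le\delta\le\frac12$. Then the ray with crossing time $s$ starts at radius $\varrho(s,s)+O(\delta\log(1/\delta))$. The constant depends only on $j$ and $T$, and the error vanishes for $\delta=0$.*

*Proof.* All speeds are at least $\frac12$, so $Q\le4jr$. Outside $[0,T]$, continue $Q$ by $\bar Q$ and continue the rays in that field. Only a fixed bounded range of radii matters, and on it all speeds are bounded.

Use $r$ as the independent variable. A ray passes radius $r$ at times $\theta_\pm(r)$, with speeds $v_\pm(r)$, and

$$\frac{d\theta_\pm}{dr}=\pm\frac1{v_\pm},\qquad \frac{d}{dr}\frac{v_\pm^2}{2}=\frac{Q(r,\theta_\pm)}{r}.$$

Compare each ray with the ray of Eq. v that has the same $s$. Let $E(r)$ be the supremum of $|v_\pm-\bar v_\pm|$ over all rays and all radii up to $r$. Then $|\theta_\pm-\bar\theta_\pm|\le2rE$.

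For $t\in[0,T]$, the charge $Q(r,t)$ counts the rays with $\theta_-<t<\theta_+$. Each explicit stream has bounded flux through the circle of radius $r$. Hence

$$|Q-\bar Q|\le CrE+C\min(\delta,r),\qquad |\bar Q(r,\theta_\pm)-\bar Q(r,\bar\theta_\pm)|\le CrE,$$

where the minimum accounts for $1-\beta$. It follows that

$$E(r)\le C\delta\log(1/\delta)+C\int_0^rE\,dr'.$$

Gronwall's inequality bounds $E$, hence the passage times, and hence the starting radii. ∎

To prove Theorem 2, apply Theorem 1 to $w=j\beta(t)b(k)$. Choose $\beta$ continuous, between 0 and 1, compactly supported in $(0,T)$, and equal to 1 on $[\delta,T-\delta]$. Choose $b$ to be a continuous probability density supported in $[1-\delta,1+\delta]$. Since $\varrho(s,s)\le R_0$, Lemma 3 gives the claim for small $\delta$. ∎

## 5. Limits on current and aperture (Theorem 3)

**Lemma 4.** *If a regular family satisfies Eq. 4 on an interval, then the crossing measure of its limiting ensemble on that interval is $j\,ds\,b(dk)$.*

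*Proof.* Take a real $\varphi\in C_c^\infty(0,\infty)$, and set $\Phi=\varphi(|h\nabla|)$. Then $u=\Phi\psi$ solves the linear equation with the source $hS=[\Phi,U]\psi$. The kernel of $\Phi$ decays rapidly on the scale $h$, while $|\nabla U|\le K$ and $Q\le Kr$. Summing over orbitals, we obtain

$$\int_{|x|<a}\left(|u|^2+|h\nabla u|^2+|S|^2\right)\le Ca\qquad(a\ge h). \tag{vii}$$

Let $m_1$ rise smoothly from 0 on $[0,1]$ to 1 on $[2,\infty)$. For $W\ge1$ and $Wh<\epsilon$, put

$$m(r)=m_1(r/Wh)-m_1(r/\epsilon),\qquad Y=m(r)\,x/r.$$

The local momentum identity, in the form used by Morawetz [18], reads

$$\frac{d}{dt}\int Y\cdot h\operatorname{Im}(\bar u\nabla u)=\int m'\,|h\partial_ru|^2+\int\left(\frac{h^2l^2m}{r^3}-\frac{h^2}{4}\Delta\operatorname{div}Y+Y\cdot F\right)|u|^2+\mathcal E,$$

where $|\mathcal E|\le C\int_{|x|<2\epsilon}(|u|+|h\nabla u|)\,|S|$.

By Eq. vii, the integral being differentiated, the force term and $\mathcal E$ are all $O(\epsilon)$. The two remaining coefficients are bounded by $Ch^2/r^3$ and vanish for $r<Wh$. Summing Eq. vii over dyadic annuli shows that they contribute $O(W^{-2})$.

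Define

$$\Pi_h(a,t)=\int a^{-1}m_1'(r/a)\,|h\partial_ru|^2\,d^2x.$$

For any smooth $\chi(t)$ with compact support inside the interval, we have shown that

$$\int\chi(t)\left[\Pi_h(Wh,t)-\Pi_h(\epsilon,t)\right]dt=O(W^{-2}+\epsilon). \tag{viii}$$

The first term is fixed by the core. At $x=hy$, the quantity $h|h\partial_ru|^2$ is the expectation of $\Gamma_h$ in a fixed Schwartz function. The bound $Q\le Kr$ controls the tails, so Eq. 4 applies:

$$\Pi_h(Wh,t)\to j\int\varphi(k)^2\int_0^\infty\frac{m_1'(y/W)}{W}\,k^2J_l'(ky)^2\,2\pi y\,dy\;b(dk).$$

By the large-argument form of $J_l$, this tends to $2j\int k\varphi(k)^2\,b(dk)$ as $W\to\infty$.

The second term is fixed by the rays. As $h\to0$, its time integral becomes the ensemble integral of

$$\int\chi(t)\,\epsilon^{-1}m_1'(r/\epsilon)\,\varphi(|\dot r|)^2\,\dot r^2\,dt .$$

This is bounded uniformly, because $r(t)$ has at most two monotone pieces. As $\epsilon\to0$, it tends to $2\chi(s)k\varphi(k)^2$ on a ray that crosses the axis at $(s,k)$. On any other ray it tends to zero: since the force is bounded, a ray that comes close enough to the axis with speed in $\operatorname{supp}\varphi$ must cross it.

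Let $h\to0$ in Eq. viii, and then let $W\to\infty$ and $\epsilon\to0$. Since $\chi$ and $\varphi$ are arbitrary, the lemma follows. ∎

*Current.* Each ray crosses the axis at most once, so Lemma 4 gives $M\ge jT$.

*Aperture.* Shift the non-diffracting interval to $[0,T]$. Rays that cross during it were farther out at earlier times, so it suffices to bound their radii at the start of the interval.

Let $\mathcal S$ be the closed support of the measure on these rays. It is compact in $C^1$. For $0\le\tau\le T$, let $\rho(\tau)$ be the largest radius, at time $T-\tau$, of a ray in $\mathcal S$ with $s\ge T-\tau$.

Extend the radius of each ray by zero after its crossing. Then $\rho$ is a maximum of convex functions, so it is convex. Also, $\rho(0)=0$ and $\rho'(0+)\ge k$ for every $k\in\operatorname{supp}b$.

The maximizing ray encloses all the rays still due to cross, and these carry charge $j\tau$. Its acceleration is therefore at least $j\tau/\rho$. Since it touches $\rho$ from below, $\rho\rho''\ge j\tau$ wherever $\rho$ is twice differentiable, which is almost everywhere. Eq. vi now gives

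$$R^2\ge\rho(T)^2\ge k^2T^2+jT^3.$$

*Equality in the current.* If $M=jT$ and $b=\delta_1$, almost every ray crosses during the interval. Lemma 3 with $\delta=0$ shows that the radii at the start of the interval extend to $\varrho(T,T)$. Hence $R\ge R_0$. ∎

## 6. The truncated stationary beam (Theorem 4)

Write the solution of [7] as $\psi=u(r)\,e^{il\theta-it/2h}/\sqrt{2\pi r}$, with $u$ real, and set $p^2=1-2U\ge1$. Primes now denote $d/dr$. Then

$$h^2u''+\left(p^2-\frac{h^2(l^2-\frac14)}{r^2}\right)u=0,\qquad pp'=\frac Qr,\qquad Q'=u^2 .$$

On $r\le Wh$, the rescaled equation differs from Bessel's equation by $O(h)$. Thus $u(hy)\to\sqrt{2\pi jy}\,J_l(y)$, together with its derivative for $y>0$. The quantity $G=p^2u^2+h^2u'^2$ at $r=Wh$ therefore tends to $4j$, as $h\to0$ and then $W\to\infty$.

For $r\ge Wh$, differentiation and $p'\ge0$ give $(G/p^2)'\le Chr^{-2}\,G/p^2$. So $u^2\le G/p^2$ is bounded uniformly. On bounded intervals we then have

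$$G'=2pp'u^2+O(h/r^2),\qquad (h^2uu')'=G-2p^2u^2+O(h^2/r^2),\qquad h^2uu'=O(h).$$

Along a subsequence, $Q$, $p$, $p'$ and $G$ converge locally uniformly in $r>0$. The last two relations give $G=2p^2Q'$ in the limit. The first then gives $G'=Gp'/p$, with $G(0+)=4j$. Hence $G=4jp$ and $Q'=2j/p$.

Put $\tau=\int_0^r dr'/p$. Then $Q=2j\tau$ and $d^2r/d\tau^2=pp'=2j\tau/r$, so $r=X(\tau)$. The current inside $R=X(T)$ therefore tends to $2jT$.

The Wigner measure of the truncated state is carried by the radial velocities $\pm p(r)$, with equal weights because $u$ is real. This is exactly the ensemble of Eq. v with label interval $[0,2T]$, taken at its midpoint $t=T$. If the evolution is regular, Lemmas 1 and 2 show that it follows this ensemble. No ray then crosses the axis later than $T$ after launch, and Lemma 4 limits the range to $T$. ∎
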